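\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremAp}{Theorem A$'$}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\gen#1{\langle#1\rangle}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\PSp{\mathrm{PSp}}
\def\ord{\mathrm{ord}}
\def\bG{\mathbf{G}}
\def\bB{\mathbf{B}}
\def\bT{\mathbf{T}}
\def\bU{\mathbf{U}}
\def\bK{\mathbf{K}}

\begin{document}

\title[Root elements and a solvability criterion]
{Root elements and a solvability criterion for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolfi, Herzog and Praeger showed that a finite group is solvable as soon as any
two of its conjugacy classes have representatives generating a solvable subgroup.
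We give a short proof of this criterion, in the stronger form, due to Guralnick
and the same authors, that involves only elements of prime power order. The proof
uses the classification of finite simple groups. Apart from $\PSL(2,q)$, the
Suzuki and Ree groups and three small groups, all simple groups of Lie type are
handled by one argument, which plays a long root element against a primitive
prime divisor.
\end{abstract}
\subjclass[2020]{20D10, 20D06}
\keywords{Solvable groups, finite simple groups, root elements}
\maketitle

\section{Introduction}

By a theorem of Thompson \cite{T}, later given a direct proof by Flavell \cite{F},
every nonsolvable finite group has a nonsolvable subgroup on two generators.
Dolfi, Herzog and Praeger \cite{DHP} found that the generators can be chosen so
that the subgroup stays nonsolvable when they are conjugated independently.
Together with Guralnick \cite{DGHP}, they then showed that elements of prime power
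order suffice. Our purpose is to give a simpler proof of these results.

\begin{theoremA}
Let $G$ be a finite group. Suppose that, whenever the orders of $x,y\in G$ are
powers of two different primes, at least one of the subgroups $\gen{x,y^g}$,
$g\in G$, is solvable. Then $G$ is solvable.
\end{theoremA}

This contains the main theorem of \cite{DHP}, whose hypothesis is imposed on all
pairs $x,y$. In terms of conjugacy classes, that theorem reads as follows.

\begin{theoremAp}
If any two conjugacy classes of a finite group $G$, equal or not, have
representatives that generate a solvable subgroup, then $G$ is solvable.
\end{theoremAp}

We say that an element $x$ of a finite group is \emph{separated from} a prime $r$
if every solvable subgroup containing $x$ has order prime to $r$. We deduce
Theorem~A from the next result, whose proof uses the classification of finite
simple groups.

\begin{theoremB}
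Every finite nonabelian simple group $S$ has an element $x$ of prime order $p$
that is separated from some prime divisor $r\ne p$ of $|S|$.
\end{theoremB}

Here is the idea for a group of Lie type in characteristic $p$. Take for $x$ a long
root element, and for $r$ a prime that divides neither $|\SL(2,q)|$ nor the order
of a proper parabolic subgroup. By the Borel--Tits theorem, no element of order $r$
normalises a nontrivial $p$-subgroup. Two conjugates of $x$ generate a $p$-group or
a subgroup of $\SL(2,q)$, so $x$ centralises every $r$-subgroup that it normalises,
and such a subgroup must then be trivial. Hence a solvable $\{p,r\}$-group
containing $x$ and of order divisible by $r$ could have no minimal normal subgroup.

This argument is carried out in Proposition~\ref{generic}. The remaining simple
groups are covered by Propositions~\ref{altspor} and~\ref{rest}.

\subsection{Earlier proofs}

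Both \cite{DHP} and \cite{DGHP} find, in each nonabelian simple group, two element
orders such that \emph{all} pairs of elements of these orders generate nonsolvable
subgroups. We do not reprove that auxiliary statement. Theorem~B asks for just one
suitable element $x$, and this freedom is the source of the simplification.

The proof in \cite{DHP} rests on the classification of linear groups containing
primitive prime divisor elements, and on the maximal overgroups of tori in
exceptional groups. The proof in \cite{DGHP} is much shorter, and is the closest to
ours. It has two general arguments for the classical groups, which leave fourteen
families or individual groups to be examined separately, and it treats the
exceptional groups by choosing a pair of tori in each type. Theorem~A$'$ can also be
derived from the generation results of Guralnick and Malle \cite{GM}, as in
\cite[Theorem~C]{DGHP}, but these require detailed knowledge of maximal subgroups.

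Several of our ingredients come from this literature. Lemmas~\ref{local}
and~\ref{arith}, and their use for alternating and sporadic groups, are adapted from
\cite[\S3]{DGHP}. The reduction in Section~\ref{secA} is a variant of the one in
\cite{DHP,DGHP}. Primes that divide the order of no proper parabolic subgroup are
tabulated by Guralnick, Shareshian and Woodroofe \cite[\S4]{GSW}, and the structure
of the group generated by two long root subgroups is classical (see \cite{AS,C}).
We include proofs of what we need on both points.

The Borel--Tits theorem is combined with such a prime $r$ in \cite[\S4.1]{DGHP};
see \cite[\S5]{GGKP} for a related argument. In \cite{DGHP} it is assumed in
addition that the Sylow $r$-subgroups are cyclic and that $p$ does not divide
$|N_G(R):C_G(R)|$ for $|R|=r$. The latter condition fails, for instance, in
$\SL(n,q)$ when $p$ divides $n$. Our contribution is the observation that, for a
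long root element, neither assumption is needed. Classical and exceptional groups
can then be treated together, in all characteristics, with no information about
their Sylow $r$-subgroups or the normalisers of these.

\section{Alternating and sporadic simple groups}

We begin with the test for separation that is used throughout.

\begin{lemma}\label{local}
Let $p\neq r$ be primes and let $x$ be an element of order $p$ in a finite group
$G$. Suppose that
\begin{enumerate}
\item[(a)] the normaliser of each nontrivial $p$-subgroup of $G$ has order prime
to $r$;
\item[(b)] $x$ normalises no nontrivial $r$-subgroup of $G$.
\end{enumerate}
Then $x$ is separated from $r$.
\end{lemma}

\begin{proof}
Suppose that $x$ lies in a solvable subgroup $H$ of order divisible by $r$. By
Hall's theorem, $x$ lies in a Hall $\{p,r\}$-subgroup $K$ of $H$. A minimal normal
subgroup of $K$ is a $p$-group or an $r$-group. The first possibility contradicts
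(a), and the second contradicts (b).
\end{proof}

Write $\ord_r(m)$ for the multiplicative order of $m$ modulo $r$.

\begin{lemma}\label{arith}
Let $p\ne r$ be prime divisors of $|G|$, with Sylow subgroups of orders $p^a$ and
$r^b$. Suppose that $a<\ord_r(p)$, that $b<\ord_p(r)$, and that $G$ has no element
of order $pr$. Then every element of order $p$ is separated from $r$.
\end{lemma}

\begin{proof}
If an element of order $r$ normalises a subgroup of order $p^i>1$, then it commutes
with no nonidentity element of that subgroup. So $r$ divides $p^i-1$, which is
impossible as $i\le a$. This gives condition (a) of Lemma~\ref{local}. Exchanging
$p$ and $r$ gives (b).
\end{proof}

\begin{proposition}\label{altspor}
Theorem~B holds for the alternating groups $A_n$ with $n\ge5$, for the sporadic
groups, and for ${}^2F_4(2)'$, $\PSL(6,2)$, $\Sp(6,2)$ and $\Omega^+(8,2)$.
\end{proposition}

\begin{proof}
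We apply Lemma~\ref{arith}. For $n\ge11$, Ramanujan's form of Bertrand's postulate
\cite{R} provides primes with $n/2<p<r\le n$. In $A_n$ we have $a=b=1$, and there is
no element of order $pr$ because $p+r>n$. Moreover $r\nmid p-1$, and $p\nmid r-1$
because $p<r-1<2p$.

For the other groups, use the primes in Table~\ref{small}. In each row, $pr$ divides
the group orders, $a$ and $b$ satisfy the stated bounds, and there is no element of
order $pr$. This is clear for the alternating groups. For $\PSL(6,2)=\GL(6,2)$, of
order $2^{15}\cdot3^4\cdot5\cdot7^2\cdot31$, an element of order $35$ would need an
irreducible constituent of dimension $12$, or constituents of dimensions $3$ and $4$.
For the rest, these facts are read from the group orders and element orders in
\cite{ATLAS}.
\end{proof}

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{|l|cc|cc|cc|}\hline
$S$&$p$&$r$&$a\le$&$\ord_r(p)$&$b\le$&$\ord_p(r)$\\ \hline
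$A_5$, $A_6$&3&5&2&4&1&2\\
$A_7,\dots,A_{10}$, $J_2$&5&7&2&6&1&4\\
$\PSL(6,2)$, $\Sp(6,2)$, $\Omega^+(8,2)$&5&7&2&6&2&4\\
$M_{11}$, $M_{12}$&3&11&3&5&1&2\\
$Ru$, $Th$, ${}^2F_4(2)'$&5&13&3&4&1&4\\
$J_3$, $He$&5&17&2&16&1&4\\
$J_4$&37&43&1&6&1&4\\
the other $18$ sporadic groups&7&11&6&10&2&3\\ \hline
\end{tabular}
\end{center}
\caption{Primes for Proposition~\ref{altspor}}\label{small}
\end{table}

\section{Primitive prime divisors}\label{secppd}

Let $q$ be a power of a prime $p$. A prime $r\neq p$ with $\ord_r(q)=e$ is called a
\emph{primitive prime divisor} of $q^e-1$.

\begin{theorem}[Zsigmondy \cite{Z}]\label{zsig}
If $e\ge3$ and $(q,e)\ne(2,6)$, then $q^e-1$ has a primitive prime divisor.
\end{theorem}

Let $\bG$ be a simple, simply connected algebraic group over
$\overline{\mathbb F}_p$, let $F$ be the Frobenius map of an
$\mathbb F_q$-structure on $\bG$, and put $G=\bG^F$. Thus $G$ is untwisted or has
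type ${}^2A_n$, ${}^2D_n$, ${}^3D_4$ or ${}^2E_6$. The Suzuki and Ree groups are not
included. By \emph{rank} we mean the rank of $\bG$, so that ${}^2A_2$ has rank~$2$.
Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup $\bB$. For the
standard structure theory of $G$ we refer to \cite[Chapter~2]{GLS} and
\cite[Part~III]{MT}.

We attach an integer $e=e(G)$ to the type of $G$. If $G$ is untwisted, $e$ is the
Coxeter number. This is the largest degree of the Weyl group, and it exceeds the
height of the highest root by one. If $G$ is twisted, $e$ is given in
Table~\ref{twisted}. The order formula for $G$ \cite[Table~24.1]{MT} shows that
\begin{enumerate}
\item[(i)] every primitive prime divisor of $q^e-1$ divides $|G|$;
\item[(ii)] every prime divisor $s\ne p$ of $|G|$ satisfies $\ord_s(q)\le e$.
\end{enumerate}

\begin{lemma}\label{prime}
Suppose that the rank is at least $2$ and that $(q,e)\ne(2,6)$. Then $|G|$ has a
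prime divisor $r$ that divides neither $q(q^2-1)$ nor the order of any proper
parabolic subgroup of $G$.
\end{lemma}

\begin{proof}
As $e\ge3$, there is a primitive prime divisor $r$ of $q^e-1$. It divides $|G|$ by
(i), and it does not divide $q(q^2-1)$.

A maximal parabolic subgroup $P$ corresponds to the deletion of one $F$-orbit of
nodes from the Dynkin diagram. By the Levi decomposition
\cite[Theorem~2.6.5]{GLS}, a prime divisor $s\ne p$ of $|P|$ divides either
$|\bT^F|$ or the order of one of the \emph{factors} of $P$, that is, of the groups
of Lie type determined by the remaining diagram. We show that $\ord_s(q)<e$, so that
$s\ne r$.

We have $|\bT^F|=\prod(q^m-1)$, where $m$ runs over the lengths of the $F$-orbits on
the nodes. Here $m<e$, since $m=1$ in the untwisted case, while $m\le3$ and $e\ge6$
in the twisted case.

If $s$ divides the order of a factor $L$ defined over $\mathbb F_{q^m}$, then
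$\ord_s(q)\le m\,e(L)$ by (ii). If $G$ is untwisted, then so is $L$, and $m=1$. The
highest root of $G$ dominates every root and involves every simple root, so it is
strictly higher than the highest root of $L$. Hence $e(L)<e$. If $G$ is twisted,
Table~\ref{twisted} lists the possible factors and the values of $m\,e(L)$, all of
which are less than $e$.
\end{proof}

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
$G$&$e$&factors $L$&$m\,e(L)$\\ \hline
${}^2A_n(q)$, $n\ge2$&$2n+2$ ($n$ even)&$A_{k-1}(q^2)$, ${}^2A_{n-2k}(q)$&$2k$, $e-4k$\\
&$2n$ ($n$ odd)&\quad with $2\le 2k\le n+1$&\\ \hline
${}^2D_n(q)$, $n\ge4$&$2n$&$A_{k-1}(q)$, ${}^2D_{n-k}(q)$&$k$, $e-2k$\\
&&\quad with $1\le k\le n-1$&\\ \hline
${}^3D_4(q)$&$12$&$A_1(q)$, $A_1(q^3)$&$2$, $6$\\ \hline
${}^2E_6(q)$&$18$&${}^2A_5(q)$, ${}^2D_4(q)$, $A_1(q)$,&$10$, $8$, $2$,\\
&&$A_2(q)$, $A_1(q^2)$, $A_2(q^2)$&$3$, $4$, $6$\\ \hline
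\end{tabular}
\end{center}
\caption{Twisted groups. Read ${}^2A_1(q)=A_1(q)$, ${}^2D_2(q)=A_1(q^2)$ and
${}^2D_3(q)={}^2A_3(q)$. Omit ${}^2D_1$ and all symbols with subscript less than
$1$.}\label{twisted}
\end{table}

\section{Proof of Theorem~B}

We keep the notation of Section~\ref{secppd}.

\begin{lemma}\label{root}
There is a subgroup $X\le G$ of order $q$ such that, for all $g\in G$, every prime
divisor of $|\gen{X,X^g}|$ divides $q(q^2-1)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the highest root. The map $F$ permutes the root subgroups according
to a symmetry of the Dynkin diagram, so it stabilises $\bU_\alpha$ and
$\bU_{-\alpha}$. Put $X=\bU_\alpha^F$, a group of order $q$. Since $\alpha$ is
highest, $\bU_\alpha$ is normal in $\bB$, and so $X$ is normal in $\bB^F$.

By the Bruhat decomposition, $g=bnb'$ with $b,b'\in\bB^F$ and
$n\in N_{\bG}(\bT)^F$. Thus $\gen{X,X^g}=\gen{X,X^n}^{b'}$, and $X^n\le\bU_\beta$
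for some root $\beta$. If $\beta\ne-\alpha$, then $\alpha$ and $\beta$ lie in a
common positive system, so $\gen{X,X^n}$ is unipotent, that is, a $p$-group. If
$\beta=-\alpha$, then $\gen{X,X^n}\le\bK^F$, where
$\bK=\gen{\bU_\alpha,\bU_{-\alpha}}$ is an $F$-stable subgroup of type $A_1$, and
$|\bK^F|=q(q^2-1)$.
\end{proof}

\begin{proposition}\label{generic}
Suppose that the rank is at least $2$, that $(q,e)\ne(2,6)$, and that $S=G/Z(G)$ is
simple. Then Theorem~B holds for $S$.
\end{proposition}

\begin{proof}
Take $r$ as in Lemma~\ref{prime}, $X$ as in Lemma~\ref{root}, and $x\in X$ of order
$p$. We verify the conditions of Lemma~\ref{local} in $G$.

The Borel--Tits theorem \cite[Theorem~3.1.3]{GLS} states that the normaliser of a
nontrivial $p$-subgroup of $G$ lies in a proper parabolic subgroup. So (a) holds.
Now let $R$ be an $r$-subgroup normalised by $x$. For $u\in R$ we have
\[
[x,u]=x^{-1}x^u\in R\cap\gen{X,X^u}=1,
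\]
because $r$ does not divide $q(q^2-1)$. Hence $R$ centralises $\gen{x}$, and (a)
forces $R=1$. This proves (b), so $x$ is separated from $r$ in $G$.

The centre $Z(G)$ lies in $\bT^F$, so its order is prime to $pr$. Thus $r$ divides
$|S|$, and the image of $x$ in $S$ has order $p$. Solvable subgroups of $S$ have
solvable preimages in $G$, so this image is separated from $r$.
\end{proof}

\begin{proposition}\label{rest}
Theorem~B holds for $\PSL(2,q)$ with $q\ge4$, for ${}^2B_2(q)$ and ${}^2F_4(q)$ with
$q\ge8$, and for ${}^2G_2(q)$ with $q\ge27$.
\end{proposition}

\begin{proof}
First let $S=\PSL(2,q)$, where $q$ is a power of an odd prime $p$. By Dickson's
theorem \cite[II.8.27]{H}, a solvable subgroup of order divisible by $p$ lies in a
Borel subgroup, of order $q(q-1)/2$, unless $p=3$ and the subgroup is $A_4$ or $S_4$.
Choose a prime $r$ dividing $(q+1)/2$, with $r$ odd if $p=3$. This is possible
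because, for $p=3$, the number $q+1$ exceeds $4$ and is not divisible by $8$. Then
$r$ does not divide $q(q-1)/2$, and $r\ge5$ if $p=3$. So every element of order $p$
is separated from $r$.

Each of the other groups has cyclic Hall subgroups $T_+$ and $T_-$ of the orders
below, such that $T_\pm$ is the centraliser of each of its nonidentity elements and
has index $k$ in its normaliser.
\[
\begin{array}{|l|l|c|l|}\hline
S&|T_\pm|&k&\text{reference}\\ \hline
\PSL(2,q),\ q\text{ even}&q\pm1&2&\text{\cite[II.8.3--8.5]{H}}\\
{}^2B_2(q)&q+1\pm\sqrt{2q}&4&\text{\cite{Su}}\\
{}^2G_2(q)&q+1\pm\sqrt{3q}&6&\text{\cite{W}}\\
{}^2F_4(q)&q^2+q+1\pm(q+1)\sqrt{2q}&12&\text{\cite{Sh,M}}\\ \hline
\end{array}
\]
The two orders are odd and greater than $1$. They are congruent to $1$ modulo $3$ in
the third row, and modulo $q+1$, a multiple of $3$, in the fourth. So they are prime
to $k$ and to their difference, and hence to each other.

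Choose primes $s$ dividing $|T_+|$ and $r$ dividing $|T_-|$. A nontrivial
$s$-subgroup is conjugate to a subgroup $A$ of $T_+$. As $C_S(A)=T_+$, the order of
$N_S(A)$ divides $k|T_+|$ and is prime to $r$. In the same way, the normaliser of a
nontrivial $r$-subgroup has order prime to $s$. By Lemma~\ref{local}, every element
of order $s$ is separated from $r$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By the classification, a nonabelian simple group $S$ is covered by
Proposition~\ref{altspor} or Proposition~\ref{rest}, or else $S=G/Z(G)$ with $G$ as
in Section~\ref{secppd} and of rank at least $2$. (Recall that $\Sp(4,2)'\cong A_6$,
$G_2(2)'\cong\PSU(3,3)$ and ${}^2G_2(3)'\cong\PSL(2,8)$.) In the last case
Proposition~\ref{generic} applies unless $q=2$ and $e=6$. The types with $e=6$ are
\[
A_5,\quad B_3,\quad C_3,\quad D_4,\quad G_2,\quad {}^2A_2,\quad {}^2A_3 .
\]
For $q=2$, the simple groups $G/Z(G)$ of these types are $\PSL(6,2)$, $\Sp(6,2)$,
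$\Omega^+(8,2)$ and $\PSU(4,2)$. The first three appear in
Proposition~\ref{altspor}. The fourth is isomorphic to $\PSp(4,3)$, to which
Proposition~\ref{generic} applies.
\end{proof}

\section{Proof of Theorem~A}\label{secA}

\begin{proof}[Proof of Theorem~A]
Let $G$ be a nonsolvable finite group. It has a chief factor
\[
M/N=S_1\times\dots\times S_k,
\]
where the $S_i$ are isomorphic nonabelian simple groups, permuted by $G$ under
conjugation. By Theorem~B, some $x_1\in S_1$ of prime order $p$ is separated in
$S_1$ from a prime divisor $r\ne p$ of $|S_1|$. For each $i$, choose $y_i\in S_i$ of
order $r$. Lift $(x_1,1,\dots,1)$ to a $p$-element $x\in M$, and lift
$(y_1,\dots,y_k)$ to an $r$-element $y\in M$.

Let $g\in G$. Every coordinate of the image of $y^g$ in $M/N$ has order $r$. So the
projection $M\to S_1$ maps $\gen{x,y^g}$ onto a subgroup that contains $x_1$ and has
order divisible by $r$. This subgroup is nonsolvable, and therefore so is
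$\gen{x,y^g}$. As $g$ was arbitrary, $G$ does not satisfy the hypothesis of
Theorem~A.
\end{proof}

\end{document}
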